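# Affine Artin groups of classical type are residually finite and virtually poly-free

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Artin groups of type $\widetilde D_n$ are residually finite, virtually poly-free and left-orderable, and that they satisfy the Farrell–Jones conjecture. We also embed the Artin group of type $\widetilde B_n$ in that of type $D_{n+2}$, so it is linear. This settles residual finiteness, Bestvina's poly-freeness question and the Farrell–Jones conjecture for all four infinite families of affine Artin groups. The proof exchanges the fixed and the moving strands in Lambropoulou's mixed braid groups.

## 1. Introduction

Write $A(X)$ for the Artin group of type $X$, and $\mathrm{Br}_n\supset \mathrm{PBr}_n$ for the braid and pure braid groups. A group is *normally poly-free* if it has a finite series of normal subgroups whose successive quotients are free, of any rank. It is *residually 2* if its homomorphisms to finite 2-groups separate its elements.

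### Previous results

Spherical Artin groups are linear [Bi, Kr, CW, Di], hence residually finite. For affine Artin groups, McCammond and Sulway solved the word problem [MS], and Paolini and Salvetti proved the $K(\pi,1)$ conjecture [PS]. Three other basic problems have remained open.

**Residual finiteness.** The groups of types $\widetilde A_n$ and $\widetilde C_n$ embed in braid groups [Al2, KP], so they are linear. Residual finiteness in type $\widetilde G_2$ follows from Squier's work [Sq]. Hughes, Ng, Ragosta, Scherich and Verberne wrote in 2026 that "it appears to be unknown if every affine Artin group is linear or even residually finite" [HNRSV].

**Poly-freeness.** Bestvina asked whether Artin groups are virtually poly-free [Be, Question 2 and the discussion after it]. For $\widetilde A_n$ and $\widetilde C_n$ this follows from Artin's combing. A proof for $\widetilde B_n$ and $\widetilde D_n$ was published in [Ro], but Flechsig showed that the exact sequence on which it rests fails [Fl]. Li and Roushon gave a new proof for $\widetilde B_n$ [LR], leaving $\widetilde D_n$ open.

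**The Farrell–Jones conjecture.** It is known for $\widetilde A_n$, $\widetilde C_n$ and $\widetilde B_n$; see [LR]. The proof for $\widetilde D_n$ in [Ro] used the same sequence, and [Fl] records this case as open.

### New results

**Theorem A.** *Let $n\ge4$ and $A=A(\widetilde D_n)$. There is a split epimorphism $A\to\mathrm{Br}_n$ such that the preimage $A^0$ of $\mathrm{PBr}_n$, which has index $n!$, satisfies the following.*

1. *$A^0$ is normally poly-free.*
2. *$A^0$ is residually 2. In particular $A$ is residually finite.*

*Moreover:*

3. *$A$ satisfies the $K$- and $L$-theoretic Farrell–Jones conjecture with coefficients in additive categories and with finite wreath products.*
4. *$A$ is left-orderable. It has a bi-orderable subgroup of finite index which contains the pure Artin group.*

**Theorem B.** *For $n\geq3$, the group $A(\widetilde B_n)$ embeds in $A(D_{n+2})$. In particular it is linear.*

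Braid groups and Artin groups of type $D$ are standard parabolic subgroups of groups $A(\widetilde D_m)$ [vdL]. The properties below pass to subgroups and to finite direct products, so we obtain:

**Corollary C.** *An Artin group whose irreducible components have types $\widetilde A,\widetilde B,\widetilde C,\widetilde D$ is residually finite, virtually normally poly-free and left-orderable, and it satisfies the Farrell–Jones conjecture.*

Residual finiteness of affine Artin groups is thus reduced to the four types $\widetilde E_6,\widetilde E_7,\widetilde E_8,\widetilde F_4$. We do not treat these, and we do not prove that $A(\widetilde D_n)$ is linear.

### The method

Lambropoulou [La] studied the group $B_{m,k}$ of braids with $m$ fixed and $k$ moving strands. She obtained a presentation by combing the moving strands around the fixed ones. By Allcock [Al2], $A(\widetilde D_n)$ has index four in the quotient of $B_{2,n}$ in which the loops around the two fixed strands have order two. Combing the $n$ moving strands in this quotient is the step that fails in [Ro].

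We fix those $n$ strands instead, and let the other two move (§2). This reduces the problem to a quotient of $B_{n,2}$ (§3). From Lambropoulou's presentation we build a two-dimensional CAT(0) complex, and use it to comb this quotient into three free factors, the last of which need not be finitely generated (§4). That factor prevents the usual deduction of residual finiteness, so we construct finite quotients by Smith theory (§§5–6). Orders are treated in §7 and Theorem B in §8.

## 2. Exchanging fixed and moving strands

Let $\mathcal P=\mathcal P_n$ be the space of monic complex polynomials of degree $n$ with distinct roots. It is a $K(\mathrm{Br}_n,1)$. For $f\in\mathcal P$ put
$$C_f=\{(x,y)\in\mathbb C^2: y^2=f(x)\}.$$
This is a connected noncompact Riemann surface. For $p=(x,y)$ write $\bar p=(x,-y)$. Define complex manifolds
$$
\begin{aligned}
\mathcal C=\mathcal C_n&=\{(f,p):p\in C_f\}, &\mathcal C^2&=\{(f,p,q):p,q\in C_f\},\\
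\mathcal Y&=\{(f,p,q)\in\mathcal C^2:q\ne p\}, &\mathcal X&=\{(f,p,q)\in\mathcal C^2:q\ne p,\bar p\}.
\end{aligned}
$$
All four are fibre bundles over $\mathcal P$, because compactly supported isotopies of $\mathbb C$ moving the roots lift to the double covers. Denote the fibres by $C$, $C\times C$, $Y$ and $X$, and put
$$G=\pi_1\mathcal X,\qquad \Gamma=\pi_1X,\qquad Q=\pi_1Y,\qquad F=\pi_1(C\setminus\{\text{point}\}).$$
The Fadell–Neuwirth fibration $Y\to C$ shows that $Y$ is aspherical, and that $Q$ is an extension of the free group $\pi_1C$ with free kernel $F$. The spaces $\mathcal C,\mathcal C^2,\mathcal Y$ are therefore aspherical.

The bundle $\mathcal X\to\mathcal P$ has a section. If $f$ has roots $x_j$, take $x(p)=1+\max|x_j|$ and $x(q)=x(p)+1$, and at both points take $y=\prod_j\sqrt{x-x_j}$ with principal square roots. Hence
$$G=\Gamma\rtimes\mathrm{Br}_n. \tag{2.1}$$

We use the theorem of Brieskorn [Br] and Nguyen [Ng]: a spherical or affine Artin group is the fundamental group of the complexified hyperplane complement modulo the Coxeter group. The fundamental group of the complement itself is the pure Artin group.

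For type $D_n$, consider the map
$$\mathbb C\times\{u\in\mathbb C^n:u_i\ne\pm u_j\text{ for }i\neq j\}\to\mathcal C,\qquad (s,u)\mapsto\Big(\prod_j(x-s+u_j^2),\ \big(s,\prod_ju_j\big)\Big). \tag{2.2}$$
It is the quotient map by $W(D_n)$. So $\pi_1\mathcal C=A(D_n)$, and the covering (2.2) corresponds to the pure Artin group $\Pi$ of type $D_n$. This is the familiar description of $A(D_n)$ as a semidirect product of a free group and $\mathrm{Br}_n$; see [CP]. Here is its affine analogue.

**Lemma 2.1.** *There is an exact sequence $1\to A(\widetilde D_n)\to G\to\mathbb Z\to1$. Its kernel contains the subgroup $\mathrm{Br}_n$ of (2.1).*

*Proof.* Consider the map $(x(p),x(q)):\mathcal X\to\{(s,t)\in\mathbb C^2:s\ne t\}$. Its target is homotopy equivalent to a circle. It is a fibre bundle, locally trivialised by the substitutions $(x,y)\mapsto(\lambda^2x+s,\lambda^ny)$ with $\lambda^2=t-s$. We identify its fibre $\mathcal X_{01}$ over $(0,1)$.

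The hyperplane complement of type $\widetilde D_n$ is
$$\mathcal M=\{z\in\mathbb C^n:z_i\pm z_j\notin\mathbb Z\text{ for }i\ne j\}.$$
Map $\mathcal M$ to $\mathcal X_{01}$ by
$$f=\prod_j(x-\cos^2\pi z_j),\qquad p=\Big(0,\prod_j\sqrt{-1}\cos\pi z_j\Big),\qquad q=\Big(1,\prod_j\sin\pi z_j\Big). \tag{2.3}$$
We have $\cos^2\pi z=\cos^2\pi z'$ exactly when $z'\in\pm z+\mathbb Z$. So every $f\in\mathcal P$ occurs, and $f$ determines $z$ up to the group $W^+$ generated by signed permutations and integer translations.

The group $W^+$ acts on $y(p)$ and $y(q)$ through two sign characters. Their common kernel consists of the elements with an even number of sign changes and a translation part of even coordinate sum. This is $W=W(\widetilde D_n)$.

The reflection $z_j\mapsto k-z_j$ changes only the sign of $y(p)$ if $k$ is odd, and only that of $y(q)$ if $k$ is even. Thus (2.3) is onto. If $y(p)=0$, a reflection of the first kind fixes $z$. If $y(q)=0$, one of the second kind does. It follows that the fibres of (2.3) are exactly the $W$-orbits.

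The induced continuous bijection of manifolds $\mathcal M/W\to\mathcal X_{01}$ is a homeomorphism by invariance of domain. The homotopy sequence of the bundle gives the first assertion. The second holds because $x(q)-x(p)$ is constant on our section. ∎

We regard $A=A(\widetilde D_n)$ as a subgroup of $G$. The split epimorphism of Theorem A is the restriction of $G\to\mathrm{Br}_n$.

The complement $Y\setminus X$ is the connected smooth curve
$$S=\{(p,\bar p):p\ne\bar p\}.$$
So $\Gamma\to Q$ is onto. Put
$$N=\ker(\Gamma\to Q)=\ker(G\to\pi_1\mathcal Y),\qquad N_1=\ker(G\to\pi_1\mathcal C),$$
where the last map forgets $q$. We obtain a series of normal subgroups of $G$:
$$1\le N\le N_1\le\Gamma\le G,\qquad N_1/N\cong F,\quad \Gamma/N_1\cong\pi_1C,\quad G/\Gamma\cong\mathrm{Br}_n. \tag{2.4}$$

The main structural result is the following.

**Theorem 2.2.** *The group $N$ is free.*

## 3. Two moving strands

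Take $f$ with real roots $x_1<\dots<x_n$. The group $B_{n,2}$ is the fundamental group of the space of unordered pairs of distinct points of $\mathbb C\setminus\{x_1,\dots,x_n\}$. We base it at two real points to the right of the roots. Lambropoulou's presentation [La, Theorem 3] reads
$$B_{n,2}=\big\langle a_1,\dots,a_n,\sigma\ \big|\ a_i\sigma a_i\sigma=\sigma a_i\sigma a_i,\quad [a_i,\sigma a_r\sigma^{-1}]=1\ \ (r<i)\big\rangle .$$
Here $a_i$ takes the first point once around $x_i$, and $\sigma$ is the half-twist exchanging the two points. Put
$$\mathcal B=B_{n,2}/\langle\!\langle a_1^2,\dots,a_n^2\rangle\!\rangle,\qquad \tau_i=a_i\sigma a_i\in\mathcal B .$$
The first relation says that $\sigma$ commutes with each $\tau_i$.

Let $X^\circ\subset X$ be the set where neither $p$ nor $q$ is a ramification point. The involutions $(p,q)\mapsto(\bar p,q)$ and $(p,q)\mapsto(q,p)$ generate a dihedral group $\Delta$ of order 8. It acts freely on $X^\circ$, and the quotient is the above space of unordered pairs. Lift both base points to the same sheet over the half-plane $\operatorname{Re}x>x_n$. The monodromy $B_{n,2}\to\Delta$ then sends every $a_i$ to the first involution and $\sigma$ to the second.

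Passing from $X^\circ$ to $X$ kills the meridians of $X\setminus X^\circ$. These are the conjugates of the $a_i^2$. Hence
$$\Gamma=\ker(\mathcal B\to\Delta).$$

The loop $\tau_1^2=a_1\sigma^2a_1$ is a meridian of $S$, since its full twist takes place with the two points on opposite sheets. So $N$ is the normal closure of $\tau_1^2$ in $\Gamma$. The image of $\sigma^2$ in $Q$ is a loop of $q$ around $p$. This is a nontrivial element of the free group $F$, so it has infinite order.

Call an element of $\mathcal B$ *even* or *odd* according to the parity of the number of letters $a_i$ in a word for it. Define
$$L_i=\langle a_i,\sigma\rangle,\qquad V_{ri}=\langle a_i,\sigma a_r\sigma^{-1}\rangle\quad(r<i).$$

**Lemma 3.1.**

1. *$N$ consists of even elements and is normalised by all even elements. It is generated by the elements $g\sigma^2g^{-1}$ with $g$ odd.*
2. *$L_i=\langle\sigma,\tau_i\rangle\rtimes\langle a_i\rangle\cong\mathbb Z^2\rtimes\mathbb Z/2$, and $N\cap L_i=\langle\tau_i^2\rangle$.*
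3. *$V_{ri}\cong(\mathbb Z/2)^2$, and every conjugate of $V_{ri}$ meets $N$ trivially.*

*Proof.* (1) Parity factors through $\Delta$, and the even subgroup is generated by $\Gamma$, $\sigma$ and $\tau_1$. The last two elements commute with $\tau_1^2$. So $N$ is also the normal closure of $a_1\sigma^2a_1$ in the even subgroup.

(2) Killing the $a_j$ with $j\ne i$ defines a homomorphism
$$\mathcal B\to\langle a_i,\sigma\mid a_i^2,\ [\sigma,a_i\sigma a_i]\rangle=\mathbb Z^2\rtimes\mathbb Z/2.$$
It is left inverse to the natural map in the other direction, which gives the structure of $L_i$. Then $\Gamma\cap L_i=\langle\sigma^2,\tau_i^2\rangle$. We have $\tau_i^2\in N$ by (1), and no nontrivial power of $\sigma^2$ lies in $N$.

(3) The two generators are commuting involutions. Their images in $\Delta$ are $(p,q)\mapsto(\bar p,q)$ and $(p,q)\mapsto(p,\bar q)$. So $V_{ri}$ has order four and injects into $\Delta$. ∎

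## 4. Proof of Theorem 2.2

We make $N$ act on a simply connected 2-complex whose quotient is CAT(0), and then retract the complex equivariantly onto a tree. The construction is suggested by Allcock's use of CAT(0) branched covers for orthogonal arrangements [Al1]. The retraction is a Morse argument in the style of Bestvina and Brady [BB].

### 4.1. The complex

Let $\mathcal G$ be the graph with vertex set $\mathcal B/\langle\sigma\rangle$ and the following edges. For each $i$ and each coset $\{h,ha_i\}$ there is one edge, labelled $i$, joining $h\langle\sigma\rangle$ to $ha_i\langle\sigma\rangle$. Thus $\mathcal G$ is the Cayley graph of $\mathcal B$, with unoriented $a_i$-edges, after collapsing each $\sigma$-line to a point. Each edge joins an even vertex to an odd vertex.

Form $\widetilde Z$ by attaching a cone over each of the following subgraphs.

* **Type I.** For each coset $gL_i$, the subgraph formed by the edges $\{h,ha_i\}$ with $h\in gL_i$.
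* **Type II.** For each coset $gV_{ri}$, the 4-cycle formed by the edges $\{h,ha_i\}$ and $\{h\sigma,h\sigma a_r\}$ with $h\in gV_{ri}$. Its vertices are the four cosets $h\langle\sigma\rangle$ with $h\in gV_{ri}$.

Every relator loop lies in one of these subgraphs, so $\widetilde Z$ is simply connected.

Each triangle has one vertex of each of three *colours*: even, odd and apex. Make it a Euclidean right isosceles triangle with legs of length 1 and the right angle at the apex. The group $N$ acts on the left and preserves colours. Put $Z=N\backslash\widetilde Z$.

The stabilisers in $N$ follow from Lemma 3.1. Even vertices and apexes of type II have trivial stabiliser. An apex of type I can be written $gL_i$ with $g$ even, and its stabiliser is $g\langle\tau_i^2\rangle g^{-1}$. Its odd neighbours are the vertices $g\sigma^ka_i\langle\sigma\rangle$, and they have this same stabiliser.

Call an edge *singular* if it joins an apex of type I to an odd vertex. We conclude:

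> (∗) A singular edge has infinite cyclic stabiliser, equal to the stabilisers of both its endpoints. All other edges, all triangles, and all vertices not on a singular edge have trivial stabiliser.

Edge paths in $Z$ lift to $\widetilde Z$, so the natural homomorphism $N\to\pi_1Z$ is onto. It kills vertex stabilisers, and these generate $N$ by Lemma 3.1(1). Hence $Z$ is simply connected.

**Lemma 4.1.** *In the link of each vertex of $Z$, every embedded cycle has length at least $2\pi$, and the directions of distinct singular edges are at distance at least $\pi$.*

*Proof.* A link in $Z$ is the quotient of a link in $\widetilde Z$ by the vertex stabiliser.

*Apex of type II.* The link is a circle of length $2\pi$ with no singular direction.

*Apex of type I.* Translating by an even element, we may take the coset to be $L_i$. For $h=\sigma^k\tau_i^l$, the edge $\{h,ha_i\}$ joins the even vertex $\tau_i^l\langle\sigma\rangle$ to the odd vertex $\sigma^ka_i\langle\sigma\rangle$. Dividing by $\langle\tau_i^2\rangle$ gives the complete bipartite graph on $\{l\in\mathbb Z/2\}$ and $\{k\in\mathbb Z\}$, with edges of length $\pi/2$. The singular directions form the second of these two classes. Both assertions follow.

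*Vertex $g\langle\sigma\rangle$.* Let $[k,i]$ be the direction of the edge $\{g\sigma^k,g\sigma^ka_i\}$, and call $i$ its label. In $Z$ the index $k$ ranges over $\mathbb Z$ if $g$ is even, and over $\mathbb Z/2$ if $g$ is odd. Let $c_i$ be the direction of the apex $gL_i$. The link consists of:

* a segment of length $\pi/4$ from $c_i$ to $[k,i]$, for all $k$ and $i$;
* an *arc* of length $\pi/2$ from $[k,i]$ to $[k+1,r]$, for all $k$ and all $r<i$. It comes from the cone for $g\sigma^kV_{ri}$.

An arc changes both the label and the parity of $k$. Moreover:

> (†) For $i\ne r$, exactly one arc joins $[k,r]$ to a direction with label $i$.

An embedded cycle is a concatenation of steps of length $\pi/2$. Each step is an arc or a *passage* $[k,i],\,c_i,\,[k',i]$. Suppose a cycle has at most three steps. Two consecutive passages would use the same $c_i$, so there is at most one passage.

If there is no passage, the number of arcs is even. The cycle then consists of two arcs with the same endpoints, contrary to (†). If there is a passage through $c_i$, the remaining one or two arcs join two directions with label $i$. One arc cannot do this, and two arcs would contradict (†) at their common endpoint. So every embedded cycle has at least four steps.

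Singular directions occur only among the $c_i$. A path from $c_i$ to $c_r$ with $r\ne i$ contains two segments and an arc, so it has length at least $\pi$. ∎

A simply connected piecewise Euclidean 2-complex with finitely many shapes, whose links contain no embedded cycle shorter than $2\pi$, is CAT(0). Local finiteness is not required [BH, II.5.2–II.5.6]. Thus $Z$ is CAT(0).

### 4.2. Descending links

Fix a vertex $o$ of $Z$.

**Lemma 4.2.** *The distances from $o$ to vertices of $Z$ take only finitely many values in any bounded interval.*

*Proof.* Since $Z$ has finitely many shapes, a geodesic between vertices is a finite concatenation of segments, each lying in a cell [BH, I.7]. Cut it at the vertices it meets. Each piece is an edge, or crosses a sequence of triangles and becomes straight when they are unfolded in the plane.

Adjacent triangles unfold to mirror images, because the gluings preserve colours. So the unfolding lies in the tiling generated by reflecting one triangle, whose vertex set is $\mathbb Z^2$. Each piece therefore has length $\sqrt m$ for some integer $m\ge1$. Only finitely many sums of such numbers lie below a given bound. ∎

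Order the three colours. Define the *level* of a vertex $v$ to be the pair $(d(o,v),\text{colour of }v)$, ordered lexicographically. By Lemma 4.2 the levels can be listed in an increasing sequence. Adjacent vertices have different levels.

The *descending link* $\mathrm{Lk}^\downarrow(v)$ is the subgraph of the link given by the edges and triangles whose vertex of highest level is $v$.

**Lemma 4.3.** *Each $\mathrm{Lk}^\downarrow(v)$ is a forest containing at most one singular direction.*

*Proof.* It is empty for $v=o$. Otherwise let $\xi$ be the direction at $v$ of the geodesic to $o$.

Let $vw$ be a descending edge. It is a local geodesic, hence a geodesic. Since $d(o,w)\le d(o,v)$, the comparison triangle for $o,v,w$ has angle less than $\pi/2$ at $v$. By the CAT(0) inequality, the direction of $vw$ is at distance less than $\pi/2$ from $\xi$ in the link.

So any two descending directions are less than $\pi$ apart. By Lemma 4.1, at most one is singular.

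Edges of the link have length at most $\pi/2$, so all of $\mathrm{Lk}^\downarrow(v)$ lies in the ball of radius $3\pi/4$ about $\xi$. In a graph with no embedded cycle shorter than $2\pi$, a ball of radius less than $\pi$ is a tree. ∎

### 4.3. Retraction onto a tree

Choose a root vertex in each component of each descending link, taking the singular direction whenever the component contains one. Let $T\subset Z$ consist of all vertices and of the edges corresponding to roots. Every edge descends from one of its endpoints, so $T$ contains all singular edges. Let $\widetilde T\subset\widetilde Z$ be the preimage of $T$.

Let $e$ be an edge not in $T$, with upper endpoint $v$. It is a non-root vertex of the rooted forest $\mathrm{Lk}^\downarrow(v)$. Let $t(e)$ be the triangle corresponding to the edge of this forest that joins $e$ to its parent. Then $e\mapsto t(e)$ is a bijection from the edges outside $T$ to the triangles of $Z$. By (∗), the lifts of $e$ and of $t(e)$ have trivial stabilisers. So each lift of $e$ lies in exactly one lift of $t(e)$.

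Build $\widetilde Z$ from $\widetilde T$ by adding these lifted pairs. Proceed in order of the level of $v$ and, within one level, in order of the depth of $e$ in its rooted tree. When a pair is added, the other two sides of its triangle are already present: one is the parent edge, and the other has both endpoints of lower level. So each stage is a simultaneous collection of elementary expansions, and is a homotopy equivalence.

Homotopy groups commute with increasing unions of subcomplexes. Hence $\widetilde T$ is connected and simply connected. It is an $N$-invariant tree.

By Bass–Serre theory, $N$ is the fundamental group of a graph of groups over $T$, with groups given by (∗). The singular edges form a forest in $T$, since a cycle of them would have two descending singular edges at a vertex of maximal level. On each component of this forest, all groups are infinite cyclic and all edge maps are isomorphisms.

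Collapsing these components leaves a graph of groups with trivial edge groups, and with vertex groups that are trivial or infinite cyclic. So $N$ is free. This proves Theorem 2.2. ∎

### 4.4. Proof of Theorem A(1), A(3) and left-orderability

Intersect (2.4) with $A$. This shows that $\ker(A\to\mathrm{Br}_n)$ has a three-step series of subgroups normal in $A$, with free quotients. Artin's combing shows that $\mathrm{PBr}_n$ is normally poly-free. Hence so is $A^0$.

Brück, Kielak and Wu, building on work of Bestvina, Fujiwara and Wigglesworth, proved the version of the Farrell–Jones conjecture stated in A(3) for all normally poly-free groups, allowing infinite rank [BKW, Theorem A]. This version passes to overgroups of finite index [BKW, Theorem 1.1(1)]. This proves A(3).

Free groups and braid groups are left-orderable [De], and left-orderability is closed under extensions. So $A$ is left-orderable. ∎

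## 5. Removing the fixed hypersurface of an involution

The curve $S=Y\setminus X$ is the fixed set of the holomorphic involution
$$\iota:Y\to Y,\qquad \iota(p,q)=(\bar q,\bar p).$$
We need two general facts about involutions. In §§5–6, homology and cohomology have coefficients in $\mathbb F_2$ unless stated otherwise. The first fact is the usual proof of Smith's theorem, passed to a limit.

**Lemma 5.1.** *Let $M_0\leftarrow M_1\leftarrow\cdots$ be equivariant maps of connected $d$-manifolds with smooth involutions, and suppose that the fixed sets $\Phi_k$ are nonempty. If $\varinjlim H^j(M_k)=0$ for all $j>0$, then $\varinjlim H^0(\Phi_k)=\mathbb F_2$ and $\varinjlim H^j(\Phi_k)=0$ for all $j>0$.*

*Proof.* Take the direct limit of the spectral sequences
$$H^a(\mathbb Z/2;H^b(M_k))\Rightarrow H^{a+b}_{\mathbb Z/2}(M_k).$$
It shows that $\varinjlim H^j_{\mathbb Z/2}(M_k)$ is one-dimensional for every $j\geq0$. For $j>d$, restriction is a natural isomorphism
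$$H^j_{\mathbb Z/2}(M_k)\cong H^j_{\mathbb Z/2}(\Phi_k)=\bigoplus_bH^b(\Phi_k);$$
see [Bre, Chapter VII, §1]. So $\bigoplus_b\varinjlim H^b(\Phi_k)$ is one-dimensional. The unit class spans it. ∎

**Lemma 5.2.** *Let $M$ be a connected aspherical complex manifold. Let $\kappa$ be a holomorphic involution whose fixed set $\Sigma$ is a nonempty connected hypersurface. Base $\Theta=\pi_1M$ at a point of $\Sigma$, let $R\le\Theta$ be the image of $\pi_1\Sigma$, and put $K=\ker(\pi_1(M\setminus\Sigma)\to\Theta)$.*

1. *The formula $gR\mapsto g\,\kappa_*(g)^{-1}$ defines an injection $\Theta/R\to\Theta$.*
2. *The abelianisation of $K$ is the permutation module $\mathbb Z[\Theta/R]$. Its basis consists of the meridians of the components of the preimage $\widetilde\Sigma$ of $\Sigma$ in the universal cover $\widetilde M$.*

*Proof.* The components of $\widetilde\Sigma$ are indexed by $\Theta/R$. Lift $\kappa$ to the involution $\tilde\kappa$ fixing the base point of $\widetilde M$. Its fixed set is a union of components of $\widetilde\Sigma$. This set is connected, by Lemma 5.1 applied to the constant sequence $\widetilde M$. So it is the base component, whose stabiliser is $R$.

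If $\kappa_*(g)=g$, then $g$ commutes with $\tilde\kappa$ and preserves its fixed set, so $g\in R$. Conversely, $\kappa_*$ fixes $R$ pointwise. Thus $R$ is the fixed subgroup of $\kappa_*$, which gives (1).

We have $K=\pi_1(\widetilde M\setminus\widetilde\Sigma)$. Contractibility of $\widetilde M$ and the Thom isomorphism give
$$H_1(\widetilde M\setminus\widetilde\Sigma;\mathbb Z)\cong H_2(\widetilde M,\widetilde M\setminus\widetilde\Sigma;\mathbb Z)\cong H_0(\widetilde\Sigma;\mathbb Z).$$
These isomorphisms are equivariant, because deck transformations preserve the complex co-orientation. ∎

## 6. Residual finiteness

For a group $K$, put $K^{[0]}=K$, and let $K^{[m+1]}$ be generated by the squares of the elements of $K^{[m]}$. If $K$ is finitely generated, each $K/K^{[m]}$ is a finite 2-group. Every homomorphism from $K$ to a finite 2-group kills some $K^{[m]}$. Recall that free groups are residually 2.

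The following lemma is standard.

**Lemma 6.1.** *Let $\Lambda$ act on a finitely generated group $K$, and suppose that its image in $\mathrm{GL}(H_1(K))$ is a 2-group. For every $m$, there is a homomorphism from $K\rtimes\Lambda$ to a finite 2-group whose kernel meets $K$ in $K^{[m]}$. In particular, if $K$ and $\Lambda$ are residually 2, so is $K\rtimes\Lambda$.*

*Proof.* By Burnside's theorem, the automorphisms of a finite 2-group that act trivially on its Frattini quotient form a 2-group. So the image $\bar\Lambda$ of $\Lambda$ in $\mathrm{Aut}(K/K^{[m]})$ is a 2-group. Map $K\rtimes\Lambda$ to $(K/K^{[m]})\rtimes\bar\Lambda$. ∎

Put $Q_k=Q^{[k]}$, and let $Y_k\to Y$ be the corresponding finite regular cover. Let $S_k$ and $X_k$ be the preimages of $S$ and $X$ in $Y_k$. Then $\Gamma_k=\pi_1X_k$ is the preimage of $Q_k$ in $\Gamma$. It contains $N$ and is normal of 2-power index in $\Gamma$.

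**Lemma 6.2.** *We have $\bigcap_kQ_k=1$, and $\varinjlim H^j(Y_k)=0$ for all $j>0$.*

*Proof.* Since $\pi_1C$ is free, $Q=F\rtimes\pi_1C$. The map $H_1(F)\to H_1(C)$ is invariant under conjugation by $Q$, because it is induced by the second projection $Y\to C$. Its kernel has dimension at most one. So $\pi_1C$ acts on $H_1(F)$ through a 2-group.

By Lemma 6.1, $\bigcap_k Q_k=1$. The same lemma shows that, for each $m$, we have $F\cap Q_l\le F^{[m]}$ for all large $l$.

We have $H^j(Y_k)=H^j(Q_k)$, and this vanishes for $j>2$. The restriction $H^1(Q_k)\to H^1(Q_{k+1})$ is zero by definition.

For $j=2$, put $F_k=F\cap Q_k$. Both $F_k$ and $Q_k/F_k$ are free. So the Lyndon–Hochschild–Serre spectral sequence gives a natural isomorphism
$$H^2(Q_k)\cong H^1\big(Q_k/F_k;H^1(F_k)\big).$$
For large $l$ we have $F_l\le F^{[k+1]}\le (F_k)^{[1]}$. The coefficient map $H^1(F_k)\to H^1(F_l)$ is then zero. Hence so is $H^2(Q_k)\to H^2(Q_l)$. ∎

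**Lemma 6.3.**

1. *$\varinjlim H^1(S_k)=0$.*
2. *Two distinct components of the preimage $\widetilde S$ of $S$ in the universal cover of $Y$ map to distinct components of $S_k$ for all large $k$.*

*Proof.* (1) Base $Y$ at a point of $S$. The $Q_k$ are characteristic, so $\iota$ lifts to compatible involutions of the $Y_k$ fixing the base points. The fixed set $\Phi_k$ is a union of components of $S_k$, including the base component $S_k^\circ$. By Lemmas 5.1 and 6.2, $\varinjlim H^1(\Phi_k)=0$.

A class in $H^1(S_k^\circ)$ extends by zero to $\Phi_k$, so it dies on some $S_l^\circ$. As $H^1(S_k^\circ)$ is finite-dimensional, the whole map $H^1(S_k^\circ)\to H^1(S_l^\circ)$ vanishes for large $l$. Every component of $S_l$ has the form $gS_l^\circ$ with $g\in Q$, and it maps to $gS_k^\circ$. So $H^1(S_k)\to H^1(S_l)$ vanishes too.

(2) Let $R\le Q$ be the image of $\pi_1S$. Suppose the components $gR$ and $g'R$ have the same image in $Y_k$. Then $g'\in Q_kgR$, so $g\,\iota_*(g)^{-1}$ and $g'\iota_*(g')^{-1}$ agree modulo $Q_k$. If this holds for all $k$, they are equal by Lemma 6.2. Then $gR=g'R$ by Lemma 5.2(1). ∎

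**Lemma 6.4.**

1. *Each class in $H^2(\Gamma_k)$ restricts to zero in some $H^2(\Gamma_l)$.*
2. *Each linear functional on a finite-dimensional subspace of $H_1(N)$ is induced by a homomorphism $\Gamma_l\to\mathbb F_2$, for some $l$.*

*Proof.* The Gysin sequences
$$H^1(X_k)\xrightarrow{\ \mathrm{res}\ }H^0(S_k)\to H^2(Y_k)\to H^2(X_k)\to H^1(S_k)$$
are compatible with the covering maps. The map $\mathrm{res}$ evaluates a class on the meridians.

By Lemmas 6.2 and 6.3(1), $\varinjlim H^2(X_k)=0$. For any connected complex, the second cohomology of the fundamental group injects naturally into that of the complex. This gives (1).

By Lemma 5.2(2), the meridians of the components of $\widetilde S$ form a basis of $H_1(N)$. For (2) it therefore suffices to realise prescribed values on finitely many of them. By Lemma 6.3(2), these values are given by an element of some $H^0(S_k)$. Since $\varinjlim H^2(Y_k)=0$, its pullback to some $H^0(S_l)$ is the residue of a class in $H^1(X_l)=\mathrm{Hom}(\Gamma_l,\mathbb F_2)$. ∎

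**Proposition 6.5.** *The group $\Gamma$ is residually 2.*

*Proof.* Let $1\ne g\in\Gamma$. Since $Q$ is residually 2, we may assume $g\in N$. By Theorem 2.2, $g$ lies in a finitely generated free factor $E$ of $N$. In particular $H_1(E)$ is a finite-dimensional subspace of $H_1(N)$.

Choose $m\ge1$ with $g\notin E^{[m]}$, and put $P=E/E^{[m]}$. This is a finite 2-group with Frattini quotient $H_1(E)$. By Lemma 6.4(2), there is a homomorphism $\psi_0:\Gamma_k\to H_1(E)$, for some $k$, whose restriction to $E$ is the natural map.

The surjection $P\to H_1(E)$ is a composite of central extensions with kernel $\mathbb Z/2$. The obstruction to lifting a homomorphism from $\Gamma_k$ through one such extension lies in $H^2(\Gamma_k)$. By Lemma 6.4(1) it vanishes after increasing $k$. After finitely many steps we obtain a homomorphism $\psi:\Gamma_l\to P$ lifting $\psi_0|_{\Gamma_l}$. Note that $\Gamma_l$ still contains $N$, and hence $E$.

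The subgroup $\psi(E)$ surjects onto the Frattini quotient of $P$, so $\psi(E)=P$. Since $P^{[m]}=1$, the map $\psi|_E$ factors through a surjection $E/E^{[m]}\to P$. The two groups have the same finite order, so this is an isomorphism. Thus $\psi(g)\ne1$.

The subgroup $\ker\psi$ has finitely many conjugates in $\Gamma$, each normal of 2-power index in $\Gamma_l$. Their intersection is normal of 2-power index in $\Gamma$ and does not contain $g$. ∎

*Proof of Theorem A(2).* We have $A^0\le\Gamma\rtimes\mathrm{PBr}_n$. The group $\Gamma$ is finitely generated, since it has index 8 in $\mathcal B$. The group $\mathrm{PBr}_n$ is residually 2, by Artin's combing and Lemma 6.1. By Proposition 6.5 and Lemma 6.1, it remains to check that $\mathrm{PBr}_n$ acts on $H_1(\Gamma)=H_1(X)$ through a 2-group.

Taking preimages of chains gives a braid-equivariant map
$$H_1(\mathbb C,\{x_1,\dots,x_n\})\to H_1(C).$$
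It is onto, because $C$ deformation retracts to the chain of circles over $[x_1,x_n]$. Pure braids act trivially on the source. Hence they act trivially on $H_1(C)$ and on $H_1(C\times C)$.

The kernel of $H_1(X)\to H_1(C\times C)$ is spanned by the meridians of the two irreducible curves $q=p$ and $q=\bar p$. The monodromy fixes both classes. So $\mathrm{PBr}_n$ acts on $H_1(X)$ by unitriangular matrices over $\mathbb F_2$, as required.

Finally, a group with a residually finite subgroup of finite index is residually finite. ∎

## 7. Bi-orderability

We order a free kernel through its abelianisation, as González-Meneses did for pure surface braid groups [GM]. The involution supplies the invariant order on a basis.

**Lemma 7.1.** *In the setting of Lemma 5.2, suppose that $K$ is free. Let $\Lambda$ be a bi-orderable, $\kappa_*$-invariant normal subgroup of $\Theta$. Then its preimage $\Lambda'$ in $\pi_1(M\setminus\Sigma)$ is bi-orderable.*

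*Proof.* Choose representatives $c$ for the cosets of $\Lambda$ in $\Theta$. Order the cosets arbitrarily, and order each coset $c\Lambda$ by transporting a bi-order of $\Lambda$. For $\lambda,\mu,\lambda'\in\Lambda$ we have
$$\lambda(c\mu)\lambda'=c\,(c^{-1}\lambda c)\mu\lambda'.$$
So this total order on the set $\Theta$ is invariant under left and right multiplication by $\Lambda$. Pulling it back by Lemma 5.2(1) gives a $\Lambda$-invariant total order on $\Theta/R$.

Let $\gamma_jK$ be the lower central series. By the Magnus–Witt theorem, $\bigcap_j\gamma_jK=1$, and $\gamma_jK/\gamma_{j+1}K$ embeds equivariantly in
$$(K^{\mathrm{ab}})^{\otimes j}=\mathbb Z[(\Theta/R)^j].$$
Order this module by the sign of the coefficient of the lexicographically least tuple in the support. This order is $\Lambda$-invariant.

Call a nontrivial element of $K$ positive if its first nonzero image in a quotient $\gamma_jK/\gamma_{j+1}K$ is positive. This defines a bi-order on $K$ that is invariant under conjugation by $\Lambda'$. Combine it lexicographically with the order on $\Lambda=\Lambda'/K$. ∎

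*End of the proof of Theorem A(4).* Marin proved that pure spherical Artin groups are residually torsion-free nilpotent [Ma]. So the subgroup $\Pi\le\pi_1\mathcal C$ is bi-orderable. The involution $p\mapsto\bar p$ preserves $\Pi$, because it lifts to the covering (2.2) as $u_1\mapsto-u_1$.

The two projections embed $\pi_1\mathcal C^2$ in $\pi_1\mathcal C\times\pi_1\mathcal C$, as the fibre product over $\mathrm{Br}_n$. Let $\Lambda$ be the preimage of $\Pi\times\Pi$. It is bi-orderable, normal and of finite index. It is invariant under $(p,q)\mapsto(q,p)$ and under $(p,q)\mapsto(\bar q,\bar p)$.

Apply Lemma 7.1 to $\mathcal C^2$ and the first of these involutions. The fixed set is a copy of $\mathcal C$, its complement is $\mathcal Y$, and the kernel $K$ is a subgroup of the free group $F$. So the preimage $\Lambda'$ of $\Lambda$ in $\pi_1\mathcal Y$ is bi-orderable. It is normal and invariant under the second involution.

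Apply Lemma 7.1 to $\mathcal Y$ and the second involution. The fixed set $\{(f,p,\bar p):p\neq\bar p\}$ is a connected hypersurface, its complement is $\mathcal X$, and the kernel is the free group $N$. So the preimage $\Lambda''$ of $\Lambda'$ in $G$ is bi-orderable, and it has finite index.

Both maps $\mathcal M\to\mathcal C$ given by (2.3) lift to the covering (2.2), by $u_j=\sqrt{-1}\cos\pi z_j$ and $u_j=\sin\pi z_j$ respectively. Hence $A\cap\Lambda''$ contains the pure Artin group $\pi_1\mathcal M$. ∎

## 8. Proof of Theorem B

The hyperplane complement of type $\widetilde B_n$ is
$$\mathcal M_B=\{z\in\mathcal M:z_j\notin\mathbb Z\text{ for all }j\}.$$
Its Coxeter group $W_B$ is generated by $W$ and $z_1\mapsto-z_1$. The proof of Lemma 2.1 is also valid for $n=3$. In (2.3), passing to $\mathcal M_B/W_B$ amounts to requiring $y(q)\ne0$ and forgetting its sign. So $\mathcal M_B/W_B$ is the fibre over $(0,1)$ of the map $(x(p),t)$ on
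$$\mathcal E=\{(f,t,p): f\in\mathcal P_n,\ t\in\mathbb C,\ f(t)\ne0,\ p\in C_f,\ x(p)\ne t\}.$$
As in Lemma 2.1, this map is a bundle over a space homotopy equivalent to a circle. So $A(\widetilde B_n)$ embeds in $\pi_1\mathcal E$. We now embed $\pi_1\mathcal E$ in $\pi_1\mathcal C_{n+2}=A(D_{n+2})$ by doubling the strand $t$.

The space $\mathcal E$ is a bundle over the aspherical configuration space $\mathcal P'=\{(f,t):f(t)\ne0\}$. Let $\varepsilon=\varepsilon(f,t)$ be one third of the distance from $t$ to the roots of $f$. Pushing radially within the disc $|x-t|<3\varepsilon$ identifies $\mathcal E$, as a bundle over $\mathcal P'$, with its subspace $\mathcal E'$ where $|x(p)-t|>2\varepsilon$.

Define a continuous map $\mathcal E'\to\mathcal C_{n+2}$ by
$$(f,t)\mapsto g(x)=f(x)\big((x-t)^2-\varepsilon^2\big),\qquad (x,y)\mapsto\Big(x,\ y\,(x-t)\sqrt{1-\varepsilon^2/(x-t)^2}\Big),$$
with the principal square root. It is a map of bundles covering $\mathcal P'\to\mathcal P_{n+2}$.

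On the bases, it replaces the distinguished strand of a braid by two parallel strands. Deleting one of them recovers the braid, so $\pi_1\mathcal P'\to\mathrm{Br}_{n+2}$ is injective.

On a fibre, it is a homeomorphism onto the part of $C_g$ lying over $|x-t|>2\varepsilon$. This part is connected. Its complement is the double cover of a closed disc branched at two points, which is an annulus. The two boundary circles are essential on both sides. By van Kampen's theorem, $\pi_1C_g$ is an HNN extension of the fundamental group of the fibre, so the latter injects.

Both bases are aspherical, so the homotopy sequences show that $\pi_1\mathcal E'\to\pi_1\mathcal C_{n+2}$ is injective. Finally, $A(D_{n+2})$ is linear by [CW, Di]. ∎
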